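\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bom}{\boldsymbol{\omega}}
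\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\crr}{\operatorname{cr}}
\newcommand{\tnh}{\operatorname{th}}
\newcommand{\tr}{\operatorname{tr}}

\title[$q$-cross-ratio: approximation and rigidity]
{The $q$-deformed cross-ratio:\\ weak approximation and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ovsienko proved that the Taylor coefficients $\crr,\crr',\crr'',\ldots$ of the
$q$-deformed cross-ratio in $h=\log q$ are algebraically independent.
We show that they satisfy weak approximation: even when the classical cross-ratio is fixed,
the other coefficients approximate arbitrary real and $p$-adic values simultaneously.
In particular, they satisfy no continuous relation.
The first two coefficients can be prescribed exactly, but the first three cannot.
More precisely, if $\crr$ and $\crr'$ are those of a quotient of two $q$-integers,
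then the $q$-cross-ratio equals this quotient.
On every other level set of $(\crr,\crr')$ the remaining coefficients are
algebraically independent.
\end{abstract}

\maketitle
\thispagestyle{empty}
\tableofcontents

\section{Introduction}

The $q$-rationals of Morier-Genoud and Ovsienko~\cite{MGO1} are rational functions $[x]_q$
attached to the points of $\pP^1(\Q)$ in a way compatible with the modular group.
Ovsienko~\cite{Ovs} used them to deform the cross-ratio.
Expanding the result at $q=1$, he obtained an infinite sequence of invariants of four
rational points, and he proved that this sequence is algebraically independent.

Algebraic independence excludes only one kind of constraint.
Here we ask which values the invariants can take together.
We prove that no further constraint can be detected by real or $p$-adic approximation.
Exact constraints do exist, and we find all those in which the first two invariants determine the others.

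\subsection*{The $q$-cross-ratio and its expansion.}
Let $\cX$ be the set of ordered quadruples $\bx=(x_1,x_2,x_3,x_4)$ of pairwise distinct points
of $\pP^1(\Q)$. Following~\cite{Ovs}, put
\[
\crr(x_1,x_2;x_3,x_4)=\frac{(x_1-x_3)(x_2-x_4)}{(x_1-x_4)(x_2-x_3)},
\qquad
\crr_q(\bx)=\crr\bigl([x_1]_q,[x_2]_q;[x_3]_q,[x_4]_q\bigr).
\]
The substitution $q=e^h$ gives a series
\[
\crr_{e^h}=\crr+\crr'h+\frac{\crr''}{2}h^2+\cdots=\sum_{n\ge0}\frac{\crr^{(n)}}{n!}h^n,
\]
whose coefficients are $\PSL(2,\Z)$-invariant functions $\cX\to\Q$.
Theorem~1.3 of~\cite{Ovs} states that these functions are algebraically independent over $\C$.

The proof in~\cite{Ovs} uses the quadruples $(\infty,0,1,x)$.
On that family $\crr=x$ determines all the other coefficients, and the inequality
$|2\crr'-\crr^2+\crr-1|\le1$ holds.
So it leaves open whether the coefficients obey inequalities or transcendental relations,
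and whether they remain independent once the classical cross-ratio is known.

\subsection*{Weak approximation.}
For $\lambda\in\Q\setminus\{0,1\}$, let $\cX(\lambda)\subset\cX$ be the set on which $\crr=\lambda$.
It is a single orbit of $\PGL(2,\Q)$.
Throughout the paper, $\Sigma$ is an arbitrary nonempty finite set of primes.

\begin{thm}\label{ApproxThm}
For every $\lambda\in\Q\setminus\{0,1\}$ and every $N\ge1$, the vectors
\[
\bigl(\crr'(\bx),\ldots,\crr^{(N)}(\bx)\bigr),\qquad \bx\in\cX(\lambda),
\]
are dense in $\R^N\times\prod_{p\in\Sigma}\Q_p^N$.
\end{thm}

Each part of the following immediate consequence implies Ovsienko's theorem.

\begin{cor}\label{ContCor}
(i) If a continuous function $\Phi:\R^{N+1}\to\C$ satisfies
$\Phi(\crr,\crr',\ldots,\crr^{(N)})=0$ on~$\cX$, then $\Phi=0$.

(ii) The functions $\crr',\crr'',\ldots$ are algebraically independent over $\C$
on every $\PGL(2,\Q)$-orbit in~$\cX$.
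\end{cor}

\subsection*{Exact values and rigidity.}
The strongest conceivable form of independence would be that finitely many coefficients
can always be given arbitrary rational values, subject to $\crr\ne0,1$.
This turns out to be false.
For $\mu\in\Q$, let $\cX(\lambda,\mu)$ be the set on which $\crr=\lambda$ and $\crr'=\mu$, and put
\begin{equation}\label{AlphaEq}
\alpha=\frac{2\mu}{\lambda(\lambda-1)},\qquad\qquad \beta=\lambda\alpha.
\end{equation}
We call the pair $(\lambda,\mu)$ \emph{rigid} if $\alpha$ and $\beta$ are nonzero integers.
We call it \emph{generic} if none of $\alpha$, $\beta$, $\beta-\alpha$ is an integer.

\begin{thm}\label{RigidThm}
If $(\lambda,\mu)$ is rigid, then every $\bx\in\cX(\lambda,\mu)$ satisfies
\[
\crr_q(\bx)=\frac{[\beta]_q}{[\alpha]_q}=\frac{q^\beta-1}{q^\alpha-1}.
\]
\end{thm}

For instance, $\crr=2$ and $\crr'=1$ force $\crr_q=1+q$, and hence $\crr''=1$.
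Thus the value $(2,1,0)$ of $(\crr,\crr',\crr'')$ is approximated at all places, but never attained.
The proof also lists all quadruples in a rigid level set (Corollary~\ref{FiberCor}).

All the other level sets behave in the opposite way.

\begin{thm}\label{FlexThm}
Let $\lambda\in\Q\setminus\{0,1\}$, $\mu\in\Q$, and $N\ge2$.

(i) The set $\cX(\lambda,\mu)$ is nonempty.

(ii) If $(\lambda,\mu)$ is not rigid, then the values of $(\crr'',\ldots,\crr^{(N)})$
on $\cX(\lambda,\mu)$ are dense in $\prod_{p\in\Sigma}\Q_p^{N-1}$.

(iii) If $(\lambda,\mu)$ is generic, then they are dense in
$\R^{N-1}\times\prod_{p\in\Sigma}\Q_p^{N-1}$.
\end{thm}

Together, the last two theorems give the following.

\begin{cor}\label{DichCor}
(i) The map $(\crr,\ldots,\crr^{(N)}):\cX\to(\Q\setminus\{0,1\})\times\Q^N$
is surjective if and only if $N\le1$.

(ii) On $\cX(\lambda,\mu)$, the functions $\crr'',\crr''',\ldots$ are constant if
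$(\lambda,\mu)$ is rigid, and algebraically independent over $\C$ otherwise.
\end{cor}

\subsection*{Relation to earlier work.}
The closest result is Ovsienko's theorem, whose proof is a Jacobian computation for
continued fractions. We use a different method.
His Proposition~5.3 exhibits infinitely many orbits with $\crr_q=-q$;
Theorem~\ref{RigidThm} explains this example.

Lasker~\cite{Las} computed the first two derivatives of $[x]_q$ at $q=1$, and the second
involves a generalized Dedekind sum.
Our density statements are therefore relatives of those for the classical Dedekind sum,
which is dense in $\R$ by Hickerson~\cite{Hic}, and dense in $\Q_p$ exactly for $p\ge5$
by Girstmair~\cite{Gir}.

Several ideas are borrowed.
The insertion of one large partial quotient, which drives our real argument,
is the usual device in the study of Dedekind sums; see~\cite{Hic}.
The $p$-adic argument is an elementary instance of strong approximation for Zariski-dense
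subgroups~\cite{Nor,Wei}, and we prove what we need directly.
The evenness in Lemma~\ref{EvenLem} is a form of the known symmetry $q\mapsto q^{-1}$ of the
deformed modular action; compare Thomas's transition map~\cite{Tho} and the unitarity of the
Burau representation~\cite{Squ}.
The proof of Theorem~\ref{RigidThm} is modelled on the descent for the Markov--Hurwitz
equations~\cite{Hur}.

\subsection*{Organization.}
Section~\ref{BackSec} introduces two coordinates adapted to the expansion in $h$, and
Section~\ref{ExSec} gives examples.
The main technical step is in Section~\ref{TransSec}, where we compare the $q$-deformations of
several rational translates of one number.
Theorems~\ref{ApproxThm} and~\ref{FlexThm} are deduced in Section~\ref{ProofSec}.
Theorem~\ref{RigidThm} is proved in Section~\ref{RigidSec}, which depends only on Section~\ref{BackSec}.
Section~\ref{QuestSec} treats polygons and states what remains open.

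\section{Background on $q$-rationals}\label{BackSec}

\subsection{Definition and notation}
We use the following facts from~\cite{MGO1,MGOSur}.
The transformations $T_q(w)=qw+1$ and $S_q(w)=-1/(qw)$ define an action of $\PSL(2,\Z)$
on $\pP^1(\Q(q))$. It deforms the standard action, with generators
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
The map $x\mapsto[x]_q$ is the equivariant map with $[\infty]_q=\infty$.
For finite $x$, the function $[x]_q$ is regular at $q=1$, with value $x$.

Consequently $\crr_q$ is invariant under $\SL(2,\Z)$.
Like any cross-ratio, it is also invariant under the Klein group
$V_4=\{1,(12)(34),(13)(24),(14)(23)\}$.

From now on $q=e^h$, and $b(x)>0$ denotes the reduced denominator of $x\in\Q$.
Matrices act on series by fractional-linear transformations.
A series is \emph{even} if it is a series in $h^2$.
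Real and $p$-adic series converge coefficientwise.

\subsection{The logarithmic coordinate}
Let $\K$ be $\Q$, $\R$, or $\Q_p$. For $u\in\K[[h]]$ put
\[
[u]=\frac{e^{hu}-1}{e^h-1},\qquad\qquad \tnh(u)=\frac2h\tanh\frac{hu}{2}.
\]
Both maps are bijections of $\K[[h]]$.
For both of them, and for their inverses, the $i$th coefficient of the output is a polynomial in the
coefficients of order at most $i$ of the input.
The map $\tnh$ and its inverse preserve evenness.
Modulo $h^2$ we have $\tnh(u)\equiv u$ and $[u]\equiv u+u(u-1)h/2$.
Hence, for $u_0v_0\ne0$,
\begin{equation}\label{QuotEq}
\frac{[v_0+v_1h+\cdots]}{[u_0+u_1h+\cdots]}\equiv
\frac{v_0}{u_0}\left(1+\Bigl(\frac{v_0-u_0}{2}+\frac{v_1}{v_0}-\frac{u_1}{u_0}\Bigr)h\right)
\pmod{h^2}.
\end{equation}

Let $\sigma=(q+q^{-1}-1)^{1/2}=1+h^2/2+\cdots$, an even series.
For $x\in\Q$, define $y(x)\in\Q[[h]]$ by
\[
e^{hy(x)}=\sigma^{-1}\bigl(1+(q-1)[x]_q\bigr).
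\]
The relation $[x+1]_q=q[x]_q+1$ becomes
\begin{equation}\label{PerEq}
y(x+1)=y(x)+1.
\end{equation}
The series $[y(x)]$ is obtained from $[x]_q$ by an affine map independent of $x$. Therefore
\begin{equation}\label{CryEq}
\crr_q(\bx)=\crr\bigl([y(x_1)],[y(x_2)];[y(x_3)],[y(x_4)]\bigr),
\end{equation}
where an infinite argument is left infinite.
Adding the same series to all the $y(x_i)$ is again an affine change, so it does not affect~\eqref{CryEq}.
In particular,
\begin{equation}\label{InfEq}
\crr_q(\infty,x_2;x_3,x_4)=\frac{[y(x_4)-y(x_2)]}{[y(x_3)-y(x_2)]}.
\end{equation}

\subsection{An even model of the modular action}
Put $Y(x)=\tnh(y(x))$ for $x\in\Q$, and $Y(\infty)=2/h$. Let
\[
\xi=\begin{pmatrix}0&1\\ h^2/4&0\end{pmatrix},\qquad\text{so that}\qquad
e^{s\xi}=\begin{pmatrix}\cosh\frac{sh}2&\frac2h\sinh\frac{sh}2\\[4pt]
\frac h2\sinh\frac{sh}2&\cosh\frac{sh}2\end{pmatrix}.
\]
For $s\in\Q$, the matrix $e^{s\xi}$ is even, and congruent to
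$T^s:=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ modulo $h^2$.
It fixes $2/h$ and sends $\tnh(u)$ to $\tnh(u+s)$.

\begin{lem}\label{EvenLem}
There is a homomorphism $\rho:\SL(2,\Z)\to\SL(2,\Q[[h^2]])$ such that $\rho(T)=e^\xi$,
$\rho(\gamma)\equiv\gamma\pmod{h^2}$, and
\[
Y(\gamma x)=\rho(\gamma)Y(x)\qquad\text{for all }\gamma\in\SL(2,\Z),\ x\in\pP^1(\Q).
\]
\end{lem}

\begin{proof}
Make the fractional-linear changes of coordinate
\[
z=\sigma^{-1}\bigl(1+(q-1)w\bigr),\qquad\qquad Y=\frac2h\,\frac{z-1}{z+1}.
\]
They take $w=[x]_q$ to $Y(x)$ for every $x\in\pP^1(\Q)$.
The map $T_q$ becomes $z\mapsto qz$, which in the coordinate $Y$ is $e^\xi$.
The relation $ww^*=-1/q$ defining $S_q$ becomes $(\sigma z-1)(\sigma z^*-1)=1-\sigma^2$, that is,
$z+z^*=\sigma(zz^*+1)$. In the coordinate $Y$ this reads
\[
YY^*=-\nu^2,\qquad\text{where}\qquad
\nu=\left(\frac{4(\sigma-1)}{h^2(\sigma+1)}\right)^{1/2}\in1+h^2\Q[[h^2]].
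\]
So $S_q$ is represented by
$\left(\begin{smallmatrix}0&-\nu\\ \nu^{-1}&0\end{smallmatrix}\right)$, which is even and congruent to $S$.
Writing $\gamma$ as a word in $T$ and $S$, we obtain an even matrix $\rho(\gamma)\equiv\gamma$
of determinant one that represents the deformed action of $\gamma$.
Two representatives of determinant one differ by a sign, and the congruence fixes the sign.
Thus $\rho$ is well defined and multiplicative.
\end{proof}

Let $x=\gamma\infty$ be finite, with $\gamma=\left(\begin{smallmatrix}a&a'\\b&b'\end{smallmatrix}\right)$.
Then $Y(x)\equiv(a+a'h/2)/(b+b'h/2)$ modulo $h^2$, and so
\begin{equation}\label{FirstEq}
y(x)\equiv Y(x)\equiv x-\frac{h}{2b(x)^2}\pmod{h^2}.
\end{equation}
This is equivalent to Lasker's formula for the first derivative~\cite[Theorem~1.1]{Las}.

\section{Examples}\label{ExSec}

\begin{ex}
Let $\alpha\ne\beta$ be nonzero integers and let $x\in\Q$.
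By~\eqref{PerEq} and~\eqref{InfEq},
\[
\crr_q(\infty,x;x+\alpha,x+\beta)=[\beta]_q/[\alpha]_q .
\]
By~\eqref{QuotEq}, the first two coefficients $(\lambda,\mu)$ of this quotient satisfy~\eqref{AlphaEq}.
So the rigid pairs are exactly those coming from such quotients.
\end{ex}

\begin{ex}
Rigid level sets contain other quadruples as well.
From $[-\frac12]_q=-\frac1{q(1+q)}$ and $[-2]_q=-\frac{1+q}{q^2}$ one finds
$\crr_q(\infty,-\frac12;-2,1)=-q$. Here $(\alpha,\beta)=(-1,1)$, whereas $x_3-x_2=-\frac32$.
Subtracting $\alpha$ from $x_3$ and $\beta$ from $x_4$ gives the simpler quadruple
$(\infty,-\frac12,-1,0)$, whose $q$-cross-ratio is $-q^{-1}$.
This is one step of the descent in Section~\ref{RigidSec}.
\end{ex}

\begin{ex}
The quadruples $(\frac14,\frac34,\frac18,\frac38)$ and $(\frac34,\frac54,\frac58,\frac78)$
from~\cite[Section~7.3]{Ovs} both have $(\lambda,\mu)=(-\frac35,\frac6{25})$, but their values
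of $\crr''$ differ. Here $\alpha=\frac12$ and $\beta=-\frac3{10}$, so the pair is generic.
By Theorem~\ref{FlexThm}, the values of $\crr''$ on this level set are in fact dense in $\R$ and in every $\Q_p$.
\end{ex}

\section{Rational translates of a $q$-rational}\label{TransSec}

An integer translation shifts $y(x)$ by the same integer.
We show that, for a nonintegral translation, the error in this rule is essentially arbitrary.

\subsection{The statement}
Fix rationals $s_0,\ldots,s_m$, pairwise incongruent modulo $\Z$, with common denominator $M$.
Let $\Lambda\subset\SL(2,\Z)$ be the principal congruence subgroup of level $M^2$, and let
$\cR=\Lambda\infty\setminus\{\infty\}$.
For $\gamma\in\Lambda$, the matrix $T^{s_j}\gamma T^{-s_j}$ is integral, has the same lower left
entry as $\gamma$, and sends $\infty$ to $\gamma\infty+s_j$.
Hence $b(x+s_j)=b(x)$ for all $x\in\cR$. By~\eqref{FirstEq},
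\[
\delta_j(x):=y(x+s_j)-y(x+s_0)-(s_j-s_0)\ \in\ h^2\Q[[h]]\qquad(x\in\cR).
\]

\begin{prop}\label{KeyProp}
The closure of the set $\{(\delta_1(x),\ldots,\delta_m(x)):x\in\cR\}$ in
$\R[[h]]^m\times\prod_{p\in\Sigma}\Q_p[[h]]^m$ contains
\[
\bigl(h^2\R[[h^2]]\bigr)^m\times\prod_{p\in\Sigma}\bigl(h^2\Q_p[[h]]\bigr)^m .
\]
\end{prop}

Note that the real targets are required to be even, while the $p$-adic ones are not.

The proof uses the homomorphisms
\[
\rho_j:\Lambda\to\SL(2,\Q[[h^2]]),\qquad
\rho_j(\gamma)=e^{-s_j\xi}\,\rho\bigl(T^{s_j}\gamma T^{-s_j}\bigr)\,e^{s_j\xi}
\qquad(0\le j\le m).
\]
All of them satisfy $\rho_j(\gamma)\equiv\gamma\pmod{h^2}$.
If $x=\gamma\infty$ is finite, Lemma~\ref{EvenLem} gives
\begin{equation}\label{TwistEq}
\rho_j(\gamma)(2/h)=e^{-s_j\xi}\,Y(x+s_j)=\tnh\bigl(y(x+s_j)-s_j\bigr).
\end{equation}

\subsection{Parabolic elements}
The $\rho_j$ can be told apart by their values on unipotent elements.
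A subgroup of finite index in $\Lambda$ contains, for every $r\in\Q$, a unipotent $P\ne I$ fixing~$r$.

\begin{lem}\label{ParLem}
Let $P\in\Lambda$, $P\ne I$, be unipotent with fixed point $r\in\Q$.
Let $-c\ne0$ be its lower left entry, and put $b_j=b(r+s_j)$. Then
\[
\rho_j(P)=C_j\,e^{n_j\xi}\,C_j^{-1},\qquad\qquad n_j=c/b_j^2,
\]
where $C_j\in\SL(2,\Q[[h^2]])$ and the constant term of $C_j$ has first column $(rb_j,\,b_j)^{\mathsf T}$.
\end{lem}

\begin{proof}
Choose $\gamma_j\in\SL(2,\Z)$ with $\gamma_j\infty=r+s_j$ and lower left entry $b_j$.
The unipotent integral matrix $T^{s_j}PT^{-s_j}$ fixes $r+s_j$, so it equals
$\gamma_jT^{n_j}\gamma_j^{-1}$ for an integer $n_j$.
Comparing lower left entries gives $c=n_jb_j^2$.
Take $C_j=e^{-s_j\xi}\rho(\gamma_j)$.
\end{proof}

\begin{lem}\label{SpanLem}
For every $k\ge1$, the vectors $\bigl(b(r+s_j)^{-2k}\bigr)_{0\le j\le m}$ with $r\in\Q$ span $\R^{m+1}$.
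\end{lem}

\begin{proof}
Take $r=-s_i$ for $0\le i\le m$. With $\zeta$ the Riemann zeta function,
\[
\zeta(2k)\,\bigl(b(s_j-s_i)^{-2k}\bigr)_{i,j}=\sum_{n\ge1}n^{-2k}J_n ,
\]
where the $(i,j)$ entry of $J_n$ is $1$ if $n(s_j-s_i)\in\Z$, and $0$ otherwise.
Each $J_n$ is the matrix of an equivalence relation, and so is positive semidefinite.
Since $J_1$ is the identity, the sum is positive definite.
\end{proof}

\subsection{The $p$-adic places}
Fix $L\ge2$. Let $\bG$ be the algebraic group over $\Q$ whose $\K$-points are the tuples
\[
(G_0,\ldots,G_m)\in\SL\bigl(2,\K[h^2]/(h^{2L})\bigr)^{m+1}
\]
with the same constant term. Let $\fg$ be its Lie algebra over $\Q$.
We have a homomorphism $\brho=(\rho_0,\ldots,\rho_m):\Lambda\to\bG(\Q)$.
If $P\in\Lambda$ is unipotent, then $\rho_j(P)-I$ is nilpotent modulo $h^{2L}$.
So $\log\brho(P)\in\fg$ is defined by a finite sum.

\begin{lem}\label{LieLem}
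The elements $\log\brho(P)$, where $P\in\Lambda$ is unipotent, span $\fg$.
\end{lem}

\begin{proof}
Their span $\fa$ is stable under conjugation by $\brho(\Lambda)$.
For $\eta\in\fa$, the element $\brho(P)^n\eta\,\brho(P)^{-n}\in\fa$ is a polynomial in $n\in\Z$
with linear coefficient $[\log\brho(P),\eta]$. Hence $\fa$ is a Lie subalgebra.

Let $\fg_k$ consist of the elements of $\fg$ divisible by $h^{2k}$. Then
\[
\fg/\fg_1=\fsl_2(\Q),\qquad\qquad \fg_k/\fg_{k+1}=\fsl_2(\Q)\otimes\Q^{m+1}\quad(1\le k<L).
\]
The matrices $P-I$ span $\fsl_2(\Q)$, so $\fa$ maps onto $\fg/\fg_1$.
The image of $\fa\cap\fg_1$ in $\fg_1/\fg_2$ is therefore an $\fsl_2$-submodule.
The adjoint representation is absolutely irreducible, so this image is $\fsl_2(\Q)\otimes E$
for a subspace $E\subset\Q^{m+1}$.

Suppose that a nonzero vector $(\ell_j)\in\Q^{m+1}$ is orthogonal to $E$.
For an element $(X+h^2X_j+\cdots)_j$ of $\fa$, the matrix $\partial(X)=\sum_j\ell_jX_j$ then depends only on $X$.
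Since $\fa$ is closed under brackets, $\partial$ is a derivation of $\fsl_2(\Q)$.
It is inner, and so $\tr(X\,\partial(X))=0$ for all $X$.

Apply this to $\log\brho(P)$ with $P$ as in Lemma~\ref{ParLem}.
Its $j$th component is $n_jC_j\xi C_j^{-1}$, whose square has trace $n_j^2h^2/2$.
Comparing coefficients of $h^2$ gives $\tr(XX_j)=n_j^2/4$.
Thus $\sum_j\ell_j\,b(r+s_j)^{-4}=0$ for every $r\in\Q$, which contradicts Lemma~\ref{SpanLem}.

So $\fa\cap\fg_1$ maps onto $\fg_1/\fg_2$.
Because $[\fsl_2,\fsl_2]=\fsl_2$, the brackets of $\fg_1/\fg_2$ with $\fg_k/\fg_{k+1}$ span
$\fg_{k+1}/\fg_{k+2}$.
By induction $\fa\cap\fg_k$ maps onto $\fg_k/\fg_{k+1}$ for every $k$, and $\fa=\fg$.
\end{proof}

\begin{lem}\label{OpenLem}
The closure $\overline\Lambda$ of $\brho(\Lambda)$ in $\prod_{p\in\Sigma}\bG(\Q_p)$
is a compact open subgroup.
\end{lem}

\begin{proof}
For large $e$, the entries of $\rho(T)$ and $\rho(S)$ modulo $h^{2L}$ lie in the compact subring
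generated by $\Z_p$ and $p^{-e}h^2$. So $\rho$, and hence each $\rho_j$, has bounded image.
This gives compactness.

Choose unipotent $P_1,\ldots,P_d\in\Lambda$ such that the $\eta_i=\log\brho(P_i)$ form a basis of $\fg$.
The polynomial map
\[
(k_1,\ldots,k_d)\longmapsto\exp(k_1\eta_1)\cdots\exp(k_d\eta_d)
\]
sends $\Z^d$ into $\brho(\Lambda)$ and has bijective differential at the origin.
By the $p$-adic inverse function theorem, the image of $\Z_p^d$ is a neighborhood of the identity in $\bG(\Q_p)$.
Finally, $\Z^d$ is dense in $\prod_{p\in\Sigma}\Z_p^d$.
\end{proof}

An arbitrarily small neighborhood of the identity is enough to reach every target.

\begin{lem}\label{PadicLem}
Let $\mathcal U$ be a nonempty open subset of $\prod_{p\in\Sigma}(h^2\Q_p[[h]])^m$.
There are a subgroup $\Lambda'\subset\Lambda$ of finite index and an element $\gamma_0\in\Lambda$ such that,
for every $\gamma\in\Lambda'\gamma_0$, the point $x=\gamma\infty$ is finite and
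$(\delta_1(x),\ldots,\delta_m(x))\in\mathcal U$.
\end{lem}

\begin{proof}
After shrinking $\mathcal U$, we may choose $L\ge2$ so that $\mathcal U$ restricts only coefficients
of order less than $2L$.
Suppose that the constant term of $G\in\bG(\Q_p)$ has nonzero lower left entry.
Then the series $u_j(G)=\tnh^{-1}(G_j(2/h))$ are well defined modulo $h^{2L}$.
They depend continuously on $G$ and agree with each other modulo $h^2$.
By~\eqref{TwistEq}, $u_j(G)-u_0(G)\equiv\delta_j(\gamma\infty)$ when $G=\brho(\gamma)$.

Let $\theta_1,\ldots,\theta_m\in h^2\Q_p[[h]]$ be arbitrary, and put $\theta_0=0$.
We claim that there are such $G$, arbitrarily close to the identity, with $u_j(G)-u_0(G)\equiv\theta_j$.
For $\varepsilon\in\Q_p^\times$, define $u_j$ by $e^{hu_j}=(1+h/\varepsilon)e^{h\theta_j}$.
Then $u_j-u_0=\theta_j$, and
\[
\frac1{\tnh(u_j)}=\frac h2+\frac{h}{e^{hu_j}-1}
=\frac h2+\frac{\varepsilon}{e^{h\theta_j}+\varepsilon\,(e^{h\theta_j}-1)/h}.
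\]
The last denominator is congruent to $1$ modulo $h^2$.
So the right-hand side equals $v_j+w_jh/2$, where $v_j,w_j$ are even series with constant terms
$\varepsilon$ and $1$. As $\varepsilon\to0$, we have $v_j\to0$ and $w_j\to1$. The matrices
\[
G_j=w_j^{-1/2}\begin{pmatrix}1&0\\ v_j&w_j\end{pmatrix}
\]
have determinant one and the common constant term
$\left(\begin{smallmatrix}1&0\\ \varepsilon&1\end{smallmatrix}\right)$.
They tend to the identity and satisfy $G_j(2/h)=\tnh(u_j)$. This proves the claim.

By the claim and Lemma~\ref{OpenLem}, the elements $G\in\overline\Lambda$ for which the tuple
$(u_j(G)-u_0(G))_j$ is defined at every $p\in\Sigma$ and lies in $\mathcal U$ form a nonempty open set.
It contains a coset $H\brho(\gamma_0)$, with $\gamma_0\in\Lambda$ and $H$ an open subgroup of
the profinite group $\overline\Lambda$.
Take $\Lambda'=\brho^{-1}(H)$.
\end{proof}

\subsection{The real place}
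Let $\mathcal E$ be the set of tuples in $\R[[h^2]]^{m+1}$ whose entries have the same constant term.

\begin{lem}\label{RealLem}
Let $\Lambda'\subset\Lambda$ have finite index, and let $\gamma_0\in\Lambda$ satisfy $\gamma_0\infty\ne\infty$.
Every element of $\mathcal E$ is a limit of tuples $\bigl(\rho_j(\gamma)(2/h)\bigr)_j$
with $\gamma\in\Lambda'\gamma_0$.
\end{lem}

\begin{proof}
\emph{Step 1: attracting fixed points.}
Let $A\in\Lambda'$ be hyperbolic, with attracting and repelling fixed points $\omega$ and $\omega'$.
Both are irrational.
By Hensel's lemma they lift uniquely to fixed points $\omega_j,\omega_j'\in\R[[h^2]]$ of $\rho_j(A)$. We have
\[
f_j\bigl(\rho_j(A)Y\bigr)=\kappa_jf_j(Y),\qquad\text{where}\qquad
f_j(Y)=\frac{Y-\omega_j}{Y-\omega_j'},
\]
and the even series $\kappa_j$ have a common constant term $\kappa\in(0,1)$.
The coefficient of $h^i$ in $\kappa_j^n$ is $O(n^i\kappa^n)$.
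Hence $\rho_j(A^n)Y\to\omega_j$ for every $Y\in\R[[h]]$ with rational constant term.
In particular, $\bom(A):=(\omega_j)_j\in\mathcal E$ is the limit of the tuples attached to $\gamma=A^n\gamma_0$.

It therefore suffices to show that the set $\Omega$ of all the $\bom(A)$ is dense in $\mathcal E$.
This set is invariant under $\Lambda'$, since conjugating $A$ by $\gamma$ replaces $\omega_j$ by
$\rho_j(\gamma)\omega_j$.
For even $k\ge0$, let $\Omega_k$ be the closure of the image of $\Omega$ modulo $h^{k+1}$.
We prove by induction on $k$ that $\Omega_k$ is the whole image of~$\mathcal E$.

Fix $A$, a rational $r$, and a unipotent $P\in\Lambda'$, $P\ne I$, that fixes $r$.
Since $P^l\omega\to r$ as $|l|\to\infty$, and $r$ is arbitrary, the assertion holds for $k=0$.
From now on $k\ge2$.

\smallskip
\emph{Step 2: a large power of $P$.}
We use the notation of Lemma~\ref{ParLem}.
The series $C_j^{-1}\omega_j$ is even with irrational constant term.
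Write it as $\tnh(u_j)$, with $u_j$ even. Then $\rho_j(P^l)\omega_j=C_j(1/W_j)$, where
\[
W_j=\frac h2\coth\frac{h(ln_j+u_j)}{2}
=\sum_{i\ge0\ \mathrm{even}}\frac{B_i}{i!}\,h^i\,(ln_j+u_j)^{i-1}
\]
and the $B_i$ are the Bernoulli numbers.
As $|l|\to\infty$, the coefficient of $h^i$ in $W_j$, for even $i$, is
\begin{equation}\label{BernEq}
\frac{B_i}{i!}(ln_j)^{i-1}+O\bigl(|l|^{i-2}\bigr).
\end{equation}

Say that a series depending on $l$ has \emph{weight} $e$ if, for each $i$, its coefficient of $h^i$ is
$O(|l|^{i+e})$. Weights add under multiplication.
The series $W_j$ has weight $-1$, and so has any fixed series without constant term.
Since $r\ne\omega'$, there are fixed even series $\phi_j,\psi_j,\chi_j$ such that
\[
f_j\bigl(C_j(1/W)\bigr)=\phi_j+\frac{\psi_jW}{1+\chi_jW}.
\]
At $h=0$ we have $C_j(1/W)=r-W/b_j^2+O(W^2)$. So the constant term of $\psi_j$ is $c_1b_j^{-2}$, with
$c_1=-(\omega-\omega')/(r-\omega')^2\ne0$.
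The series $(1+\chi_jW_j)^{-1}-1$ has weight $-1$. Therefore
\[
f_j\bigl(\rho_j(P^l)\omega_j\bigr)=\phi_j+c_1b_j^{-2}\,W_j+(\text{a series of weight }-2).
\]
Recall that $n_j=c/b_j^2$. By~\eqref{BernEq}, modulo $h^{k+1}$,
\begin{equation}\label{LargeEq}
f_j\bigl(\rho_j(P^l)\omega_j\bigr)\equiv c_2\,l^{k-1}b_j^{-2k}h^k+O\bigl(|l|^{k-2}\bigr),
\qquad c_2=c_1c^{k-1}\frac{B_k}{k!},
\end{equation}
where the error term refers to each coefficient.
The constant $c_2$ is independent of $j$, and it is nonzero because $k$ is even.

\smallskip
\emph{Step 3: contraction by $A^n$.}
Let $t\in\R\setminus\{0\}$. Since $k-1$ is odd, we can choose integers $l=l(n)$ with
$\kappa^nl^{k-1}\to t$ as $n\to\infty$.
Then $|l|$ grows exponentially, so that $n^k\kappa^n|l|^{k-2}\to0$.
Multiplying~\eqref{LargeEq} by $\kappa_j^n$ gives
\[
f_j\bigl(\rho_j(A^nP^l)\omega_j\bigr)\longrightarrow c_2\,t\,b_j^{-2k}h^k\pmod{h^{k+1}}.
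\]
As $f_j^{-1}(w)=\omega_j+(\omega_j-\omega_j')w/(1-w)$, it follows that
\[
\rho_j(A^nP^l)\omega_j\longrightarrow\omega_j+(\omega-\omega')\,c_2\,t\,b_j^{-2k}h^k\pmod{h^{k+1}}.
\]
The tuples on the left belong to $\Omega$.
Thus $\Omega_k$ contains the line through $\bom(A)$ with direction $h^k\bigl(b(r+s_j)^{-2k}\bigr)_j$.

This direction does not depend on $A$. So the closed set $\Omega_k$ is invariant under all translations along it.
Letting $r$ vary and using Lemma~\ref{SpanLem}, we see that $\Omega_k$ is invariant under all translations
by $h^k\R^{m+1}$.
By the induction hypothesis, $\Omega+h^k\R^{m+1}$ is dense in $\mathcal E$ modulo $h^{k+1}$.
This completes the induction.
\end{proof}

\subsection{Proof of Proposition~\ref{KeyProp}}
Fix a neighborhood $\mathcal U$ of the $p$-adic targets, and take $\Lambda'$ and $\gamma_0$ from
Lemma~\ref{PadicLem}.
Let $\theta_1,\ldots,\theta_m\in h^2\R[[h^2]]$ be the real targets, and put $\theta_0=0$.
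The tuple $(\tnh(\theta_j))_j$ belongs to $\mathcal E$.
By Lemma~\ref{RealLem} and~\eqref{TwistEq}, there is a sequence of points $x\in\Lambda'\gamma_0\infty$ along which
$y(x+s_j)-s_j\to\theta_j$ in $\R[[h]]$ for all $j$.
Then $\delta_j(x)\to\theta_j$, while the $p$-adic components stay in $\mathcal U$.
\qed

\section{Approximation and independence}\label{ProofSec}

Evenness of the real targets might seem to leave too little freedom.
The following lemma shows that two even series are enough.

\begin{lem}\label{TwoLem}
Let $\mu\ne0$ and $F\in\lambda+\mu h+h^2\K[[h]]$.
There are even series $u,v$ with constant terms $\alpha,\beta$ such that $F=[v]/[u]$.
\end{lem}

\begin{proof}
Put $\bar F(h)=F(-h)$, and define $u,v$ by
\[
e^{hu}=\frac{\bar F\,(1-F)}{F\,(1-\bar F)},\qquad\qquad e^{hv}=\frac{1-F}{1-\bar F}.
\]
Both right-hand sides have constant term $1$ and are inverted by $h\mapsto-h$. So $u$ and $v$ are even.
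Moreover,
\[
e^{hu}-1=\frac{\bar F-F}{F\,(1-\bar F)},\qquad\qquad e^{hv}-1=\frac{\bar F-F}{1-\bar F}.
\]
The coefficients of $h$ are $\alpha$ and $\beta$, and the second series divided by the first is $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{FlexThm}}
If $\mu\ne0$, put $(r_1,r_2,r_3,r_4)=(\infty,0,\alpha,\beta)$.
If $\mu=0$, choose four rationals $r_i\in[0,1)$ with cross-ratio $\lambda$.
In both cases, with $[\infty]=\infty$,
\begin{equation}\label{ModelEq}
\crr\bigl([r_1],[r_2];[r_3],[r_4]\bigr)\equiv\lambda+\mu h\pmod{h^2}.
\end{equation}
For $\mu\ne0$ this follows from~\eqref{QuotEq}.
For $\mu=0$ the left-hand side is even, because
\[
[r_i]-[r_j]=\frac{2e^{h(r_i+r_j)/2}}{q-1}\,\sinh\frac{h(r_i-r_j)}2
\]
and the factors in front cancel in the cross-ratio.

Let $s_0,\ldots,s_m$ represent the classes modulo $\Z$ of the finite $r_i$, and let $s_{j(i)}$ represent the class of $r_i$.
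For $x\in\cR$, consider $\bx=(x+r_1,\ldots,x+r_4)$.
By~\eqref{PerEq} and~\eqref{CryEq},
\begin{equation}\label{FamEq}
\crr_q(\bx)=\crr\bigl([r_1+\delta_{j(1)}],[r_2+\delta_{j(2)}];[r_3+\delta_{j(3)}],[r_4+\delta_{j(4)}]\bigr).
\end{equation}
Here $\delta_j=\delta_j(x)$, $\delta_0=0$, and an infinite argument is left infinite.
All the $\delta_j$ are divisible by $h^2$, so $\bx\in\cX(\lambda,\mu)$. This proves (i).

Suppose that $(\lambda,\mu)$ is not rigid.
Then $m\ge1$, and some finite $r_i$ is alone in its class. Number the classes so that $j(i)=1$.
Set $\delta_j=0$ for $j\ne1$ in the right-hand side of~\eqref{FamEq}.
The three unperturbed arguments are pairwise distinct at $h=0$.
So, as a function of the $i$th argument, the cross-ratio is given by a matrix in $\GL(2,\Q[[h]])$.
Let $F\in\lambda+\mu h+h^2\Q_p[[h]]$.
By~\eqref{ModelEq}, the inverse matrix takes $F$ to a series congruent to $[r_i]$ modulo $h^2$,
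that is, to $[r_i+\theta]$ with $\theta\in h^2\Q_p[[h]]$.
Thus every such $F$ is the value of~\eqref{FamEq} at some tuple in $(h^2\Q_p[[h]])^m$.
The expression~\eqref{FamEq} is continuous in the $\delta_j$, so Proposition~\ref{KeyProp} gives (ii).

Finally, let $(\lambda,\mu)$ be generic. Then $\mu\ne0$, and we may take $(s_0,s_1,s_2)=(0,\alpha,\beta)$.
Formula~\eqref{FamEq} becomes
\[
\crr_q(\infty,x;x+\alpha,x+\beta)=\frac{[\beta+\delta_2(x)]}{[\alpha+\delta_1(x)]}.
\]
At the real place and at each $p\in\Sigma$, write the target series as $[v]/[u]$ by Lemma~\ref{TwoLem}.
The series $u-\alpha$ and $v-\beta$ are even and divisible by $h^2$.
By Proposition~\ref{KeyProp}, they are approximated by $\delta_1(x)$ and $\delta_2(x)$
at all these places at once. This proves (iii).
\qed

\subsection{Proof of Theorem~\ref{ApproxThm}}
Fix $\lambda$. The values $\mu$ for which $(\lambda,\mu)$ is not generic form a union of three cyclic
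subgroups of $\Q$, which is closed and discrete in $\R$.
Since $\Q$ is dense in $\R\times\prod_{p\in\Sigma}\Q_p$, so is the set of generic values of $\mu$.
Choose a generic $\mu$ close to the targets for $\crr'$, and apply Theorem~\ref{FlexThm}(iii).
\qed

\subsection{The corollaries}
Corollary~\ref{ContCor}(i) follows because the possible values of $\lambda$ are dense in~$\R$.
Corollary~\ref{DichCor}(i) follows from Theorem~\ref{FlexThm}(i) and Theorem~\ref{RigidThm}.
For the statements about algebraic independence, suppose that a nonzero complex polynomial vanishes on a set
of rational vectors. Expanding its coefficients in a basis over $\Q$ gives a nonzero rational polynomial
that vanishes on the same set. The set is then dense neither over $\R$ nor over any~$\Q_p$.

\section{Rigidity}\label{RigidSec}

In this section $\alpha$ and $\beta$ are regarded as functions on $\cX$, by putting
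$(\lambda,\mu)=(\crr,\crr')$ in~\eqref{AlphaEq}.
They are invariant under $\SL(2,\Z)$ and $V_4$.

\subsection{A symmetric formula for $\crr'$}
Choose primitive lifts $X_i\in\Z^2$ of the points $x_i$, and let $\Delta_{ij}=\det(X_i,X_j)$. Put
\[
t_1=\frac{\Delta_{32}}{\Delta_{12}\Delta_{13}},\qquad
t_2=\frac{\Delta_{41}}{\Delta_{21}\Delta_{24}},\qquad
t_3=\frac{\Delta_{14}}{\Delta_{34}\Delta_{31}},\qquad
t_4=\frac{\Delta_{23}}{\Delta_{43}\Delta_{42}}.
\]
These numbers do not depend on the signs of the lifts.
They are $\SL(2,\Z)$-invariant, and $V_4$ permutes them transitively.
The identity in the next lemma is a rearrangement of~\cite[Theorem~1.5]{Ovs}.

\begin{lem}\label{SumLem}
For every $\bx\in\cX$ one has $\alpha=t_1+t_2+t_3+t_4$.
Two of the $t_i$ are positive and two are negative.
\end{lem}

\begin{proof}
We may assume that $x_1=\infty$. Put $b_i=b(x_i)$, $A=x_3-x_2$, and $B=x_4-x_2$.
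For $i,j\ge2$ we have $\Delta_{1j}=b_j$ and $\Delta_{ij}=b_ib_j(x_i-x_j)$. Hence
\begin{equation}\label{tEq}
t_1=A,\qquad t_2=-\frac{1}{b_2^2B},\qquad t_3=\frac{1}{b_3^2(B-A)},\qquad t_4=-\frac{A}{b_4^2B(B-A)}.
\end{equation}
By~\eqref{InfEq}, \eqref{FirstEq}, and~\eqref{QuotEq}, we have $\lambda=B/A$ and
\[
\frac{2\mu}{\lambda}=B-A-\frac{b_4^{-2}-b_2^{-2}}{B}+\frac{b_3^{-2}-b_2^{-2}}{A}.
\]
Dividing by $\lambda-1=(B-A)/A$ gives the identity.

For $\{i,j,k\}=\{2,3,4\}$, formula~\eqref{tEq} reads
\[
t_i=-\frac{A}{b_i^2(x_i-x_j)(x_i-x_k)}.
\]
So $t_i$ has the sign of $t_1$ exactly when $x_i$ is the middle one of the three finite points.
\end{proof}

\subsection{An involution}
Let $(\lambda,\mu)$ be rigid, and let $\bx=(\infty,x_2,x_3,x_4)\in\cX(\lambda,\mu)$.
Keep the notation $A,B$. If $A\ne\alpha$, define
\begin{equation}\label{MoveEq}
\bx^*=(\infty,\ x_2,\ x_3-\alpha,\ x_4-\beta),\qquad\qquad D=1-\alpha/A\ne0.
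\end{equation}

\begin{lem}\label{MoveLem}
(i) One has $\bx^*\in\cX(\lambda,-\mu)$ and $\bx^{**}=\bx$.

(ii) Passing from $\bx$ to $\bx^*$ preserves $\Delta_{12},\Delta_{13},\Delta_{14}$ and multiplies
$\Delta_{23},\Delta_{24},\Delta_{34}$ by $D$, for lifts with positive denominators.

(iii) One has $\crr_q(\bx)=[\beta]_q/[\alpha]_q$ if and only if $\crr_q(\bx^*)=[-\beta]_q/[-\alpha]_q$.
\end{lem}

\begin{proof}
Since $\beta/\alpha=B/A$, the differences $A,B$ are replaced by $DA,DB$.
So the points of $\bx^*$ are distinct and have cross-ratio $\lambda$.
Since $\alpha$ and $\beta$ are integers, the denominators $b_i$ do not change. This proves (ii).

By~\eqref{tEq}, $t_1$ is multiplied by $D$, and $t_2,t_3,t_4$ are divided by $D$.
Lemma~\ref{SumLem} gives $t_2+t_3+t_4=\alpha-A=-DA$. Therefore
\[
\alpha(\bx^*)=DA-A=-\alpha,
\]
and $\beta(\bx^*)=-\beta$. This proves (i).

Put $z_i=e^{hy(x_i)}$. By~\eqref{InfEq}, the first equality in (iii) says that
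\[
(q^\alpha-1)z_4-(q^\beta-1)z_3+(q^\beta-q^\alpha)z_2=0.
\]
By~\eqref{PerEq}, the second says that
\[
(q^{-\alpha}-1)q^{-\beta}z_4-(q^{-\beta}-1)q^{-\alpha}z_3+(q^{-\beta}-q^{-\alpha})z_2=0.
\]
The second left-hand side is the first multiplied by $-q^{-\alpha-\beta}$.
\end{proof}

\subsection{Proof of Theorem~\ref{RigidThm}}
We treat all rigid pairs together, by induction on the positive integer
$\sum_{i<j}|\Delta_{ij}|$. This integer is invariant under $\SL(2,\Z)$ and $V_4$.

By Lemma~\ref{SumLem}, the four numbers $t_i/\alpha$ have sum $1$, and exactly two of them are positive.
So one of them exceeds $\frac12$.
Using $V_4$ and then $\SL(2,\Z)$, we may assume that $t_1/\alpha>\frac12$ and $x_1=\infty$.
Then $t_1=A$ and $0<\alpha/A<2$.

If $A=\alpha$, then $B=\beta$, and the conclusion follows from~\eqref{PerEq} and~\eqref{InfEq}.
Otherwise $0<|D|<1$.
By Lemma~\ref{MoveLem}(i) and (ii), the quadruple $\bx^*$ belongs to the rigid pair $(\lambda,-\mu)$
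and has a smaller value of $\sum_{i<j}|\Delta_{ij}|$.
By induction $\crr_q(\bx^*)=[-\beta]_q/[-\alpha]_q$, and Lemma~\ref{MoveLem}(iii) completes the proof.
\qed

\smallskip
Since~\eqref{MoveEq} is an involution, the descent can be reversed.

\begin{cor}\label{FiberCor}
Let $\alpha\ne\beta$ be nonzero integers.
The quadruples whose $q$-cross-ratio is $[\beta]_q/[\alpha]_q$ or $[-\beta]_q/[-\alpha]_q$
are exactly those obtained from
\[
(\infty,x,x+\alpha,x+\beta)\quad\text{and}\quad(\infty,x,x-\alpha,x-\beta),\qquad x\in\Q,
\]
by finitely many applications of $\SL(2,\Z)$, $V_4$, and the involution $\bx\mapsto\bx^*$.
\end{cor}

For $(\alpha,\beta)=(-1,1)$ this describes the whole fiber over $-q$, of which an infinite part
was found in~\cite[Proposition~5.3]{Ovs}.

\section{Extensions and further questions}\label{QuestSec}

\subsection{Polygons}
The polygon of a rational Coxeter frieze is defined only up to $\PGL(2,\Q)$, and
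\cite[Section~8.1]{Ovs} points out that its $q$-cross-ratios may depend on the representative.
The next statement measures this dependence.
It also shows that the real part of Theorem~\ref{ApproxThm} is special to four points.

\begin{prop}
Let $\mathcal O$ be a $\PGL(2,\Q)$-orbit of $n$-tuples of pairwise distinct points of $\pP^1(\Q)$, with $n\ge4$.
Consider on $\mathcal O$ the functions $\crr_q(x_1,x_2;x_3,x_i)$, where $4\le i\le n$.

(i) Their coefficients of orders $2,\ldots,N$ are jointly dense in $\prod_{p\in\Sigma}\Q_p^{(n-3)(N-1)}$.
In particular, all their coefficients of order at least two are algebraically independent on $\mathcal O$.

(ii) If $n\ge5$, their coefficients of order one are not jointly dense in $\R^{n-3}$.
\end{prop}

\begin{proof}
(i) Choose $(\infty,s_0,\ldots,s_{n-2})\in\mathcal O$ with all $s_j\in[0,1)$.
For $x\in\cR$, the tuple $(\infty,x+s_0,\ldots,x+s_{n-2})$ lies in $\mathcal O$, and its $q$-cross-ratios are
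\[
\frac{[s_j-s_0+\delta_j(x)]}{[s_1-s_0+\delta_1(x)]},\qquad 2\le j\le n-2.
\]
Apply Proposition~\ref{KeyProp} with target $0$ for $\delta_1$ and arbitrary targets for the other $\delta_j$.

(ii) Fix $(r_1,\ldots,r_n)\in\mathcal O$ with finite entries, and let $(x_1,\ldots,x_n)\in\mathcal O$.
By modular invariance we may take the $x_i$ finite.
Choose a real matrix $g$ with $\det g=\pm1$ and $gx_i=r_i$.
Let $\tilde b_i$ be the second coordinate of $gX_i$, where $X_i$ is a primitive lift of $x_i$.
The $q$-cross-ratios are the ordinary cross-ratios of the series $gY(x_i)$, and~\eqref{FirstEq} gives
\[
gY(x_i)\equiv r_i-\frac{\det g}{2\tilde b_i^2}\,h\pmod{h^2}.
\]
So the vector of first coefficients is $\pm\sum_i\tilde b_i^{-2}\mathbf w_i$, where the vectors
$\mathbf w_i\in\R^{n-3}$ depend only on $r_1,\ldots,r_n$.
Since $|\tilde b_i\tilde b_j(r_i-r_j)|=|\Delta_{ij}|\ge1$ for $i\ne j$, all but at most one of the numbers
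$\tilde b_i^{-2}$ are bounded by $\max_{i,j}|r_i-r_j|$.
The vector therefore stays within a bounded distance of $n$ fixed lines, in a space of dimension at least two.
\end{proof}

\subsection{Open questions}
Two points are not settled here.

First, some pairs $(\lambda,\mu)$ are neither rigid nor generic: those with $\mu=0$, and those for which
exactly one of $\alpha,\beta,\beta-\alpha$ is an integer.
For them we prove $p$-adic density and algebraic independence, but we do not determine the real closure
of the higher coefficients.

Second, we do not know which rational values $\crr''$ takes on a level set that is not rigid.
By~\cite[Theorem~1.7]{Ovs}, this is a question about exact values of linear combinations of
generalized Dedekind sums.

\end{document}
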